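# Entropy convexity along entropic interpolations beyond the curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Léonard proved that nonnegative Ricci curvature makes the entropy convex along entropic interpolations, and asked whether the converse holds. Conforti proved a quantitative version whose constant is the lower curvature bound K. We show that, at any fixed time horizon T, this constant can be strictly improved on every closed weighted manifold. We find the sharp order of the gain in convexity as T→0, and the limits of both optimal constants as T→∞. The converse, at a fixed horizon, is false: it fails on a hyperbolic surface. The long-horizon results also hold for all finite irreducible Markov chains.

## 1. Setting and results

### 1.1 Setting

We consider two settings.

**(M)** $M$ is a closed connected Riemannian $n$-manifold of diameter $D$, $V$ is smooth, and $m=e^{-V}\mathrm{vol}$ is a probability measure. Put $L=\Delta-\nabla V\cdot\nabla$ and $\mathcal L=L/2$, and let $\lambda_1$ be the spectral gap of $-L$. Let $K$ be the minimum of $\mathrm{Ric}_V=\mathrm{Ric}+\nabla^2V$ on unit vectors, and write
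$$\Gamma_2(u)=|\nabla^2u|^2+\mathrm{Ric}_V(\nabla u,\nabla u).$$

**(G)** $\mathcal Lh(x)=\sum_{y\neq x}J_{xy}(h_y-h_x)$ is an irreducible Markov generator on a finite set with at least two points, with invariant probability $m$. Reversibility is not assumed.

For $h>0$ define
$$\mathcal S_1h=\mathcal L(h\log h)-(1+\log h)\mathcal Lh\ \ge 0,$$
$$\mathcal S_2h=\mathcal L^2(h\log h)-2\mathcal L\big((1+\log h)\mathcal Lh\big)+(1+\log h)\mathcal L^2h+\frac{(\mathcal Lh)^2}{h}.\tag{1}$$
These are $h\,\Theta(\log h)$ and $h\,\Theta_2(\log h)$ in the notation of [L]. In (M), $\mathcal S_1h=\frac12h|\nabla\log h|^2$ and $\mathcal S_2h=\frac12h\,\Gamma_2(\log h)$. A star denotes the same objects for the $L^2(m)$-adjoint $\mathcal L^*$.

An *entropic interpolation of horizon $T$* is a curve of probability measures
$$\mu_t=f_tg_t\,m,\qquad f_t=e^{t\mathcal L^*}f,\qquad g_t=e^{(T-t)\mathcal L}g,\qquad 0\le t\le T,$$
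where $f,g\ge0$ and $f\log f,\ g\log g\in L^1(m)$. Changing the horizon is equivalent to changing the temperature; [L] uses $T=1$.

The entropy $H(t)=H(\mu_t|m)$ equals $F(t)+B(t)$, where $F=\int\log g_t\,d\mu_t$ and $B=\int\log f_t\,d\mu_t$. Both functions are smooth on $(0,T)$ and continuous on $[0,T]$. For continuity at the endpoints, use the uniform integrability given by $-1/e\le f_t\log f_t\le e^{t\mathcal L^*}(f\log f)$, and likewise for $g$.

Léonard's main formulas [L, Theorems 3.5 and 4.2] come from
$$F'=a:=\int f_t\,\mathcal S_1g_t\,dm,\qquad -B'=b:=\int g_t\,\mathcal S_1^*f_t\,dm,$$
$$F''=\int f_t\,\mathcal S_2g_t\,dm,\qquad B''=\int g_t\,\mathcal S_2^*f_t\,dm.$$

We study two optimal constants. First, $\kappa_T$ is the supremum of the $\kappa$ such that
$$H''\ge\kappa\,(a+b)$$
along all interpolations of horizon $T$. Thus the entropy is convex along all of them if and only if $\kappa_T\ge0$.

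Second, let $\mathcal C=B(0)+F(T)$ be the entropic cost, and put $v_\lambda(t)=\frac{1-e^{-\lambda t}}{1-e^{-\lambda T}}$, with $v_0(t)=t/T$. Let $\gamma_T$ be the supremum of the $\lambda$ such that *Conforti's inequality*
$$H(t)\le v_\lambda(T-t)H(0)+v_\lambda(t)H(T)-\big(v_\lambda(t)+v_\lambda(T-t)-1\big)\mathcal C\tag{2}$$
holds along all interpolations of horizon $T$. Since $\int_0^Ta=\mathcal C-H(0)$ and $\int_0^Tb=\mathcal C-H(T)$, inequality (2) is equivalent to
$$H(t)\le H(0)+v_{-\lambda}(t)\int_0^Ta-v_\lambda(t)\int_0^Tb.\tag{3}$$
In particular, it gets stronger as $\lambda$ increases.

Finally, let $\Lambda$ and $\alpha$ be the largest constants such that
$$\int\mathcal S_2h\,dm\ge\Lambda\int\mathcal S_1h\,dm,\qquad \int\mathcal S_1h\,dm\ge\alpha\int h\log h\,dm,$$
together with their starred versions, hold for all smooth positive probability densities $h$. So $\Lambda$ is the constant of convex entropy decay along heat flows, and $\alpha>0$ is the (modified) logarithmic Sobolev constant.

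Heat flows are the interpolations with $g=1$ or $f=1$, so $\kappa_T\le\Lambda$. Restricting an interpolation to a subinterval shows that $\kappa_T$ is nondecreasing in $T$.

### 1.2 Previously known results

In (M), Léonard's formula gives $\kappa_T\ge K$. He deduced convexity under nonnegative Ricci curvature and asked for the converse [L, Corollary 6.1 and Open question 6.2(a)].

Conforti [C, Theorem 1.4] proved that $\gamma_T\ge K$. He also proved that if (2) holds for *every* horizon, then $\lambda\le K$. Thus $\inf_T\gamma_T=K$, which does not decide the question at a fixed horizon. Dimensional and long-time refinements under curvature hypotheses appear in [R, CT, CCG]. Mulcahy [M] obtains long-time asymptotics on closed manifolds without curvature hypotheses, for fixed marginals.

For heat flows alone, convexity is known to survive some negative curvature. When $V$ is constant, Fu, Lu and Zhang [FLZ] prove it for $K\ge-\lambda_1/n$, and Ji [J] proves the bound (6) below.

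In (G), Léonard's formula gives $\kappa_T\ge\kappa$ under the pointwise condition $\Theta_2\ge\kappa\Theta$ in both directions of time. Heat flows are treated in [CDP], and zero-temperature bridges in [S].

### 1.3 New results

In (M), let $P_s=e^{sL}$ and
$$G_T=\sup_{h>0}\|\nabla\log P_{T/4}h\|_\infty .$$
Lemmas 4 and 5 show that $K<\Lambda\le\lambda_1$ and $G_T\le D(12/T+2K^-)$, where $K^-=\max(-K,0)$.

**Theorem 1.** *In setting (M) the following hold.*

**(a) Strict improvement.** *For every $T>0$,*
$$\kappa_T\ge K+\frac{\Lambda-K}{2\big(2+G_T/\sqrt{\lambda_1-K}\big)^2}>K,\tag{4}$$
$$\gamma_T\ge K+e^{-T\max(|K|,|\Lambda|)}(\kappa_T-K)>K.\tag{5}$$

**(b) Long horizons.** *As $T\to\infty$, $\kappa_T\to\Lambda$ and $\gamma_T\to\alpha$.*

**(c) Short horizons.** *There are $c,C>0$ such that, for small $T$,*
$$cT^2\le\kappa_T-K\le CT^{2/3}.$$
*The order is $T^{2/3}$ if $R(\cdot,\cdot)v\ne0$ for every unit vector $v$ with $\mathrm{Ric}_V(v,v)=K$, where $R$ is the curvature tensor. This is the case whenever $V$ is constant and $K\neq0$. The order is $T^2$ if $V$ is constant and $M$ is flat.*

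**Theorem 2.** *Let $V$ be constant and $n\ge2$.*

**(a)** *If $\mathrm{Ric}\ge-k$ with $0\le k\le D^{-2}$, then*
$$\kappa_T>\frac{T^2}{(n+2)D^2(T+D^2)^2}-k.$$
*So the entropy is convex along all interpolations of horizon $T$ whenever the right side is nonnegative.*

**(b)** *The order $T^2/D^6$ of this threshold is optimal as $T/D^2\to0$. For every small $T$ there is an $n$-torus with diameter in $[1,C_n]$, $\mathrm{Ric}\ge-C_nT^2$ and $\kappa_T<0$.*

**(c)** *On the Bolza surface, scaled to have constant curvature $-k$ with $k\ge60$, we have $\kappa_1\ge3k$. In particular, Léonard's question has a negative answer.*

In (c), the previously known bound is $\kappa_1\ge-k$.

**Theorem 3.** *In setting (G), $\kappa_T>-\infty$ for every $T$. As $T\to\infty$, $\kappa_T\to\Lambda$ and $\gamma_T\to\alpha$. For the unit-rate walk on the star with three leaves, $\lim_T\kappa_T\ge1$, although Léonard's pointwise curvature $\inf\Theta_2/\Theta$ is $-\infty$ at the leaves.*

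In both settings, therefore, $\kappa_T>0$ for some $T$ if and only if $\Lambda>0$. Also, Conforti's inequality holds with any $\lambda<\alpha$ for all large $T$, uniformly in the marginals and with no curvature hypothesis.

Below, $c$ and $C$ are positive constants depending only on the space and the generator, unless stated otherwise.

## 2. Three lemmas on manifolds

In this section and in the proof of (4), $K$ may be any lower bound for $\mathrm{Ric}_V$. The first lemma is essentially known [J, FLZ]. We include the proof because we need weights and negative $K$.

**Lemma 4.** *We have $K<\Lambda\le\lambda_1$, and $\int|\nabla u|^4e^u\,dm\le C\int|\nabla^2u|^2e^u\,dm$ for all smooth $u$. If $V$ is constant and $n\ge2$, then*
$$\Lambda\ge\frac{4n-1}{n(n+2)}\lambda_1+\frac{n-1}{n+2}K.\tag{6}$$

*Proof.* The constant $\Lambda$ is the infimum of $\int\Gamma_2(u)e^udm\big/\int|\nabla u|^2e^udm$. Testing with a small multiple of a first eigenfunction gives $\Lambda\le\lambda_1$.

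Suppose first that $V$ is constant. Write $\langle\cdot\rangle=\int\cdot\;e^udm$, $x=\Delta u$ and $y=|\nabla u|^2$. Integrating $\operatorname{div}(e^uy\nabla u)$ gives
$$\langle y^2+xy+2\nabla^2u(\nabla u,\nabla u)\rangle=0.\tag{7}$$
By Cauchy–Schwarz, $\langle y^2\rangle\le(\sqrt n+2)^2\langle|\nabla^2u|^2\rangle$. Applying $\lambda_1\int|\nabla w|^2\le\int(\Delta w)^2$ to $w=e^{u/2}$ gives
$$\lambda_1\langle y\rangle\le\langle(x+y/2)^2\rangle.\tag{8}$$
Hence $\langle y+y^2\rangle\le C\langle|\nabla^2u|^2\rangle$. For general $V$ this inequality persists with another $C$, because $e^{-V}$ is bounded above and below. It implies $\Lambda>K$.

For (6), let $S$ and $Z$ be the trace-free parts of $\nabla^2u$ and $du\otimes du$. Then $|Z|^2=\frac{n-1}ny^2$, so $(n-1)|S|^2\ge S\cdot Z-\frac{y^2}{4n}$. Identity (7) reads
$$\langle S\cdot Z\rangle=-\Big\langle\frac{n+2}{2n}xy+\frac12y^2\Big\rangle.$$
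Integration by parts in Bochner's formula gives
$$\langle\Gamma_2(u)\rangle=\langle x^2+\tfrac32xy+\tfrac12y^2\rangle .$$
Add $3$ times this identity to $n-1$ times the inequality $\langle\Gamma_2(u)\rangle\ge\langle|S|^2+x^2/n+Ky\rangle$. The result is
$$(n+2)\langle\Gamma_2(u)\rangle\ge\frac{4n-1}n\langle(x+y/2)^2\rangle+(n-1)K\langle y\rangle .$$
Now (8) gives (6). ∎

Let $p_s$ be the kernel of $P_s$ with respect to $m$, and let $\tau=\tau(s)=\int_0^se^{2Kr}dr$. We use three standard consequences of $\mathrm{Ric}_V\ge K$: Wang's Harnack inequality, his log-Harnack inequality, and the reverse local logarithmic Sobolev inequality [BGL, §§5.5–5.6]. For $h>0$ they state
$$(P_sh(x))^2\le P_s(h^2)(y)\,e^{d(x,y)^2/(2\tau)},\qquad P_s\log h(x)\le\log P_sh(y)+\frac{d(x,y)^2}{4\tau},$$
$$\tau\,\frac{|\nabla P_sh|^2}{P_sh}\le P_s(h\log h)-P_sh\log P_sh.$$

**Lemma 5.** *We have*
$$e^{-D^2/(4\tau)}\le p_{2s}\le e^{D^2/(2\tau)},\qquad \tau\,|\nabla\log P_sh|^2\le\operatorname{osc}\log h.\tag{9}$$
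*Moreover $G_T\le D(12/T+2K^-)$, and $G_T\to0$ as $T\to\infty$.*

*Proof.* Take $h=p_s(x,\cdot)$. Integrating the Harnack inequality in $y$ gives $p_{2s}(x,x)\le e^{D^2/(2\tau)}$. Cauchy–Schwarz extends this bound off the diagonal. The log-Harnack inequality gives the lower bound, because $P_s\log h(x)=\int h\log h\,dm\ge0$. The gradient bound in (9) is immediate from the third inequality.

By (9), $\operatorname{osc}\log P_{2s}h\le3D^2/(4\tau)$ for every $h>0$, and so $|\nabla\log P_{3s}h|\le D/\tau$. Take $s=T/12$ and use $1/\tau\le1/s+2K^-$. Finally, $p_s\to1$ uniformly as $s\to\infty$, so the gradient bound in (9) with $s=1$ gives $G_T\to0$. ∎

For a smooth positive measure $\mu=e^\sigma m$, define the seminorms
$$[u]_1^2=\int|\nabla u|^2d\mu,\qquad [u]_2^2=\int\big(\Gamma_2(u)-K|\nabla u|^2\big)d\mu .$$
The next lemma is the key step. It is a spectral gap inequality under the arbitrary measure $\mu$, with an error controlled by the Fisher information of $\mu$.

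**Lemma 6.** *If $|\nabla u|\le G$ everywhere, then*
$$\sqrt{\lambda_1-K}\,[u]_1\le[u]_2+\frac G{\sqrt2}\,[\sigma]_1 .$$

*Proof.* Norms $\|\cdot\|$ are in $L^2(m)$. Put $w=e^{\sigma/2}$, $\bar w=\int w\,dm$ and $Y=w\nabla u$. Solve $Lh=\operatorname{div}_mY$, where $\operatorname{div}_mY=\operatorname{div}Y-\nabla V\cdot Y$. Then $\nabla h$ is the orthogonal projection of $Y$ onto gradient fields. Since $\bar w\nabla u$ is a gradient,
$$\|Y-\nabla h\|^2\le\|(w-\bar w)\nabla u\|^2\le G^2\|\nabla w\|^2/\lambda_1 .$$
The integrated Bochner identity for vector fields gives
$$\lambda_1\|\nabla h\|^2\le\|\operatorname{div}_mY\|^2=\int\big(\nabla_iY^j\nabla_jY^i+\mathrm{Ric}_V(Y,Y)\big)dm\le\|\nabla Y\|^2+\int\mathrm{Ric}_V(Y,Y)\,dm .$$
Set $x=\|w\nabla^2u\|$, $y^2=\int(\mathrm{Ric}_V(Y,Y)-K|Y|^2)\,dm$ and $z=G\|\nabla w\|$. Then $\|\nabla Y\|\le x+z$. Combining the two estimates,
$$(\lambda_1-K)\|Y\|^2\le(x+z)^2+y^2+z^2\le\big(\sqrt{x^2+y^2}+\sqrt2\,z\big)^2 .$$
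It remains to note that $\|Y\|=[u]_1$, $x^2+y^2=[u]_2^2$ and $z=\frac G2[\sigma]_1$. ∎

## 3. Proof of Theorem 1(a), and of $\kappa_T\to\Lambda$

Fix an interpolation and a time $t\in(0,T)$. Put $\varphi=\log f_t$, $\psi=\log g_t$, $\sigma=\varphi+\psi$, and
$$E^2=[\varphi]_1^2+[\psi]_1^2,\qquad N^2=[\varphi]_2^2+[\psi]_2^2 .$$
Then $a+b=E^2/2$ and $H''-K(a+b)=N^2/2$, so
$$\kappa_T-K=\inf N^2/E^2.\tag{10}$$
By symmetry we may assume $t\le T/2$, which gives $|\nabla\psi|\le G:=G_T$. Write $\delta=\Lambda-K$ and $\ell=\lambda_1-K$, so that $0<\delta\le\ell$.

**Proof of (4).** The definition of $\Lambda$, applied to the density $e^\sigma$, gives
$$[\sigma]_1\le\delta^{-1/2}[\sigma]_2\le\sqrt{2/\delta}\;N.\tag{11}$$
Lemma 6 then gives
$$[\psi]_1\le\delta^{-1/2}\big([\psi]_2+NG/\sqrt\ell\big).\tag{12}$$
Since $\varphi=\sigma-\psi$,
$$E\le[\sigma]_1+\sqrt2\,[\psi]_1\le\sqrt{2/\delta}\,\big(2+G/\sqrt\ell\big)N.\tag{13}$$
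This proves (4).

**The limit of $\kappa_T$.** Apply the definition of $\Lambda$ to $e^\varphi$ and use $\operatorname{osc}\psi\le DG$. This gives $[\varphi]_1\le\delta^{-1/2}e^{DG/2}[\varphi]_2$. With (12) and the triangle inequality in $\mathbb R^2$, we obtain $E\le\delta^{-1/2}(e^{DG/2}+G/\sqrt\ell)N$. Therefore
$$\Lambda\ge\kappa_T\ge K+\frac{\Lambda-K}{\big(e^{DG_T/2}+G_T/\sqrt{\lambda_1-K}\big)^2}.\tag{14}$$
Since $G_T\to0$, it follows that $\kappa_T\to\Lambda$.

**Proof of (5).** Let $\lambda$ be the claimed lower bound for $\gamma_T$. Then $\lambda\in[K,\Lambda]$, so $(\lambda-K)e^{|\lambda|T}\le\kappa_T-K$. At each time,
$$r_F:=F''-\lambda F'=\tfrac12\big([\psi]_2^2-(\lambda-K)[\psi]_1^2\big),$$
$$r_B:=B''+\lambda B'=\tfrac12\big([\varphi]_2^2-(\lambda-K)[\varphi]_1^2\big).$$
Let $\mathcal G\ge0$ be the Dirichlet Green function of $-\partial_t^2+\lambda^2/4$ on $[0,T]$. Suppose $F$ and $B$ are smooth up to the endpoints. Solving these two ODEs shows that the right side of (3) minus its left side equals
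$$\int_0^T\mathcal G(t,s)\big(e^{\lambda(t-s)/2}r_F(s)+e^{-\lambda(t-s)/2}r_B(s)\big)\,ds .$$
The bracket is at least $\frac12\big(e^{-|\lambda|T/2}N^2-e^{|\lambda|T/2}(\lambda-K)E^2\big)$, which is nonnegative by (10). In general, apply this argument on $[\varepsilon,T-\varepsilon]$ and let $\varepsilon\downarrow0$. ∎

**Remark.** The gain requires coupling the two directions of time. The one-sided inequality $F''\ge\kappa F'$ at a single horizon already forces $\kappa\le K$. Indeed, letting $t\downarrow0$ with $f$ arbitrary gives $\Gamma_2(\log g_0)\ge\kappa|\nabla\log g_0|^2$ pointwise. Now linearize at $g=1$ along finite sums of eigenfunctions, which are dense in $C^2$.

## 4. Short horizons: Theorems 1(c) and 2(b)

### 4.1 Lower bounds

For $T\le1$ we have $G_T\le C/T$, so (4) gives $\kappa_T-K\ge cT^2$.

Now assume the condition on $R$ in Theorem 1(c). It holds when $V$ is constant and $K\ne0$, because $R(\cdot,\cdot)v=0$ implies $\mathrm{Ric}(v,v)=0$. By compactness of the unit tangent bundle, every tangent vector $X$ satisfies
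$$c|X|^2\le\mathrm{Ric}_V(X,X)-K|X|^2+|R(\cdot,\cdot)X|^2.\tag{15}$$

Keep the notation of §3, and put $X=\nabla\psi$ and $W_{ijk}=\nabla_i\nabla_jX_k-\nabla_j\nabla_iX_k$. Up to sign, $W=R(\cdot,\cdot)X$. Thus $|W|\le C|X|$ and $|\nabla W|\le C(|X|+|\nabla X|)$. Integrating by parts,
$$\int|W|^2d\mu=2\int W^{ijk}\nabla_i\nabla_jX_k\,d\mu\le C\int|\nabla X|\big(|\nabla X|+|X|+|X||\nabla\sigma|\big)d\mu .$$
We have $\|\nabla X\|_{L^2(\mu)}\le N$ and $\|X\|_{L^4(\mu)}^2\le G[\psi]_1$. Lemma 4 gives $\|\nabla\sigma\|_{L^4(\mu)}^2\le CN$. By Hölder's inequality and (15),
$$[\psi]_1^2\le C\big(N^2+N[\psi]_1+N^{3/2}G^{1/2}[\psi]_1^{1/2}\big).$$
Hence $[\psi]_1\le C(1+G^{1/3})N$. By (11) and the first inequality in (13), $E\le CT^{-1/3}N$. Thus $\kappa_T-K\ge cT^{2/3}$.

### 4.2 Upper bounds

We prescribe one potential by a WKB construction.

**Lemma 7.** *Let $\theta\in C^\infty(M)$. There are $\beta,C>0$ such that, for every $T\le1$, some smooth $g>0$ satisfies*
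$$\|\log P_{T/2}g-\beta\theta/T\|_{C^2}\le C.$$

*Proof.* For small $\beta$, the method of characteristics gives a smooth solution on $[0,1]\times M$ of
$$\partial_sU_0=\tfrac12|\nabla U_0|^2,\qquad U_0(1)=\beta\theta .$$
For $j=1,\dots,6$, solve successively the linear transport equations
$$\partial_sU_j=\tfrac12\sum_{i=0}^j\nabla U_i\cdot\nabla U_{j-i}+\tfrac12LU_{j-1},\qquad U_j(1)=0.$$
Then $U=\sum_{j=0}^6T^{j-1}U_j$ satisfies $U(1)=\beta\theta/T$ and
$$\partial_sU=\tfrac T2\big(LU+|\nabla U|^2\big)+O(T^6).$$
Put $g=e^{U(0)}$ and $u(s)=\log P_{sT/2}g$. The function $u$ solves the same equation without the error term. By the maximum principle, $|u-U|\le CT^6$.

Since $|\partial_sU|+|\nabla U|\le C/T$, the heat solution $P_{t/2}g$ varies by a bounded factor on each cylinder $[T-T^2,T]\times B(x,cT)$. Interior parabolic estimates, rescaled to these cylinders, give $|\nabla^ju(1)|\le CT^{-j}$ for $1\le j\le3$. So $e=u(1)-U(1)$ satisfies
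$$\|e\|_{C^2}\le C\|e\|_{C^0}^{1/3}\|e\|_{C^3}^{2/3}\le C\,T^2\,T^{-2}=C.\qquad∎$$

Fix $\theta$ and $x_0$ with $|\nabla\theta(x_0)|=1$, and put $q=\Gamma_2(\theta)-K|\nabla\theta|^2\ge0$. Let $B_r$ be a coordinate ball about $x_0$. We claim that, for small $r$ and $T$,
$$\kappa_T-K\le C\Big(\sup_{B_r}q+T^2r^{-4}\Big).\tag{16}$$

Take $g$ from Lemma 7 and set $\psi=\log P_{T/2}g$. Let $\chi\geq 0$ be a fixed bump function rescaled to $B_r$. Put $e^\sigma=\chi^4+\varepsilon$ and $f=e^{\sigma-\psi}$. Normalization does not affect the ratio in (10), so letting $t\downarrow0$ there gives
$$\kappa_T-K\le\frac{2[\sigma]_2^2+3[\psi]_2^2}{[\psi]_1^2}.$$
The bounds $|\nabla\chi^4|\le C\chi^3/r$ and $|\nabla^2\chi^4|\le C\chi^2/r^2$ give $[\sigma]_2^2\le Cr^{n-4}$, uniformly in $\varepsilon$. In the limit $\varepsilon\downarrow0$, Lemma 7 gives
$$[\psi]_1^2\ge cT^{-2}r^n,\qquad[\psi]_2^2\le C\Big(T^{-2}\sup_{B_r}q+1\Big)r^n .$$
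This proves (16).

Choose $x_0$ and $\theta$ so that $\nabla\theta(x_0)$ is a unit vector minimizing $\mathrm{Ric}_V$ and $\nabla^2\theta(x_0)=0$. Then $q$ is smooth, nonnegative and zero at $x_0$, so $\sup_{B_r}q\le Cr^2$. Taking $r=T^{1/3}$ gives $\kappa_T-K\le CT^{2/3}$.

In the flat unweighted case, take $\theta$ affine near $x_0$ and fix $r$. Then $q=0$ on $B_r$, and $\kappa_T\le CT^2$. This completes the proof of Theorem 1(c). ∎

**Proof of Theorem 2(b).** On $(\mathbb R/2\pi\mathbb Z)^n$ consider the metrics
$$dx_1^2+(1-\eta\cos x_1)^2dx_2^2+dx_3^2+\dots+dx_n^2,\qquad0\le\eta\le\tfrac12 .$$
Their diameters lie in $[1,C_n]$. The first two Ricci eigenvalues equal $-\eta\cos x_1/(1-\eta\cos x_1)$ and the others vanish. So $K=-\eta/(1-\eta)\in[-2\eta,-\eta]$.

Take $\theta=x_1$ near the origin. Then $|\nabla^2\theta|=\eta|\sin x_1|/(1-\eta\cos x_1)$, and $\sup_{B_r}q\le C\eta r^2$. The constants in Lemma 7 and (16) are uniform over this compact smooth family of metrics. Hence
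$$\kappa_T\le-\eta+C\eta r^2+CT^2r^{-4}.$$
Fix a small $r$ with $Cr^2\le\frac12$. Then $\kappa_T<0$ when $\eta=C'T^2$ with $C'$ large. ∎

## 5. Negative curvature: Theorem 2(a) and (c)

**Proof of (a).** Use (4) and (6) with the lower bound $-k$ in place of $K$. When $\mathrm{Ric}\ge-k$, it is known that $\lambda_1\ge\pi^2/D^2-k/2$ [FLL]. So $\ell=\lambda_1+k\ge\pi^2/D^2$. By (6),
$$\Lambda+k\ge\frac{3\ell}{n+2}\ge\frac{3\pi^2}{(n+2)D^2}.$$
By Lemma 5 and $kD^2\le1$,
$$2+\frac{G_T}{\sqrt\ell}\le2+\frac{12D^2/T+2}\pi\le\frac{12}\pi\Big(1+\frac{D^2}T\Big).$$
Insert both bounds in (4) and use $3\pi^4>288$. ∎

**Proof of (c).** The Bolza surface of curvature $-1$ is obtained from the regular hyperbolic octagon with angles $\pi/4$ by identifying opposite sides. The circumradius of this octagon is $\operatorname{arccosh}(3+2\sqrt2)<2.5$, so $D<5$. It is rigorously known that $\lambda_1>3.8$; in fact $\lambda_1=3.8388\ldots$ [Je, SU]. By (6),
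$$\Lambda\ge\tfrac78\lambda_1-\tfrac14>3.075 .$$

Here $\tau(1)=(1-e^{-2})/2>0.432$, so (9) gives $p_2\le e^{29}$. By the eigenfunction expansion and Cauchy–Schwarz,
$$|p_{14}-1|\le e^{-12\lambda_1}\sup_xp_2(x,x)<10^{-7}.$$
Apply the gradient bound in (9), with $s=1$, to $P_{14}h$. This gives
$$G_{60}^2\le\frac1{0.432}\log\frac{1+10^{-7}}{1-10^{-7}}<10^{-6}.$$
The denominator in (14) is then less than $1.01$. So $\kappa_T\ge-1+4.075/1.01>3$ for $T=60$, and by monotonicity for all $T\ge60$.

Dividing the metric by $k$ multiplies both the curvature and the Laplacian by $k$. The constant $\kappa_1$ of the new metric is therefore $k$ times the constant $\kappa_k$ of the old one. ∎

## 6. The limit $\gamma_T\to\alpha$ in both settings

**Upper bound.** Suppose (2) holds with some $\lambda>0$ along a sequence $T\to\infty$. Take $g=1$ and $f$ smooth and positive. Then $\mathcal C=H(0)$, and in the limit $H(t)\le e^{-\lambda t}H(0)$. Differentiating at $t=0$ gives the starred logarithmic Sobolev inequality with constant $\lambda$. Taking $f=1$ and reversing time gives the unstarred one. Hence $\limsup\gamma_T\le\alpha$.

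**Lower bound.** Fix $0<\lambda<\alpha$. We show that, for all large $T$, every interpolation satisfies
$$\frac{\int_t^Tb}{e^{-\lambda t}-e^{-\lambda T}}\le\frac{\int_0^tb}{1-e^{-\lambda t}},\qquad0<t<T.\tag{17}$$
This says that $\int_0^tb\ge v_\lambda(t)\int_0^Tb$. Its time reversal says that $\int_0^ta\le v_{-\lambda}(t)\int_0^Ta$. Together they give (3).

Inequality (17) is homogeneous in $f$ and in $g$, so we may renormalize to $\int f\,dm=\int g\,dm=1$. Put $h(s)=\int f_s\log f_s\,dm$. Then $-h'=\int\mathcal S_1^*f_s\,dm\ge\alpha h$. We need two estimates, both uniform in $f$ and $g$.

First, the transition density tends uniformly to $1$. Hence $|g_s-1|\le\varepsilon_T$ for $s\le T/2$, where $\varepsilon_T\to0$. This gives
$$(1-\varepsilon_T)(-h')\le b\le(1+\varepsilon_T)(-h')\quad\text{on }(0,T/2].\tag{18}$$

Second, the time-one transition density is bounded below, and is smooth in (M). With Pinsker's inequality, this gives, for $s\ge1$,
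$$\|\mathcal S_1^*f_s\|_\infty\le C\|f_{s-1}-1\|_{L^1(m)}^2\le Ch(s-1).$$
Since $\int g_s\,dm=1$, it follows that
$$b(s)\le Ce^{-\alpha(s-t)}h(t)\qquad\text{for }t\ge 0,\ t+1\le s<T.\tag{19}$$

Choose $t_1\ge1$, independent of $T$, so that
$$C\lambda^{-1}e^{-(\alpha-\lambda)t_1}\le\tfrac12(1-e^{-\alpha}),$$
with $C$ from (19). Let $T\ge2t_1+2$ be large enough that $\varepsilon_T\le\frac12$.

*Case $t\ge t_1$.* By (19), $b(s)\le Ce^{-(\alpha-\lambda)t_1}e^{-\lambda s}h(0)$ for $s\ge t$. So the left side of (17) is at most $\frac12(1-e^{-\alpha})h(0)$. By (18), the right side is at least $\int_0^1b\ge\frac12(1-e^{-\alpha})h(0)$.

*Case $t<t_1$.* By (18),
$$\int_0^tb\ge(1-\varepsilon_T)\big(h(0)-h(t)\big)\ge(1-\varepsilon_T)(e^{\alpha t}-1)h(t).$$
Since $(e^{\alpha t}-1)/(e^{\lambda t}-1)\ge\alpha/\lambda$, the right side of (17) is at least
$$(1-\varepsilon_T)\frac\alpha\lambda\,e^{\lambda t}h(t).$$
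For the left side, use (18) on $[t,T/2]$ and (19) on $[T/2,T]$. It is at most
$$\frac{1+\varepsilon_T+Ce^{-\alpha(T/2-t_1)}}{1-e^{-\lambda(T-t_1)}}\;e^{\lambda t}h(t).$$
Since $\alpha/\lambda>1$, inequality (17) holds for all large $T$. This proves $\gamma_T\to\alpha$ and completes the proof of Theorem 1. ∎

## 7. Finite chains: the rest of Theorem 3

Fix a time $t$, and now write $f,g$ for $f_t,g_t$. We must compare
$$\mathcal N=\int(f\,\mathcal S_2g+g\,\mathcal S_2^*f)\,dm\quad\text{and}\quad\mathcal M=\int(f\,\mathcal S_1g+g\,\mathcal S_1^*f)\,dm .$$
The operators $\mathcal S_i$ are homogeneous of degree one. So we may assume that $f$ and $g$ are probability densities, and then $f,g\le C$.

By time reversal we may assume $t\ge T/2$. Given $T_0>0$, there is then $\varepsilon>0$ such that $f\ge\varepsilon$ whenever $T\ge T_0$. Also $\|f-1\|_\infty\le\varepsilon_T$ with $\varepsilon_T\to0$. Constants below may depend on $T_0$.

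**Densities near the boundary of the simplex.** Put
$$A=2+\sum_{J_{xy}>0}g_y^2/g_x .$$
Expanding the square gives $\int(\mathcal Lg)^2/g\,dm\ge cA-C$.

All other terms of $\mathcal S_2g$ in (1), and all terms of $\mathcal S_1g$, are linear combinations of $g_z$ and $g_z\log g_x$, where $z$ is reachable from $x$ in at most two jumps. For one jump, $g_x\ge g_z^2/A$. For two jumps, $g_x\ge g_z^4/A^3$. In all cases $g_z|\log g_x|\le C\log A$. The starred terms are bounded because $\varepsilon\le f\le C$. Therefore
$$\mathcal N\ge cA-C\log A,\qquad0\le\mathcal M\le C\log A .$$
So for each real $\kappa$ there is $A_0$ such that $\mathcal N\ge\kappa\mathcal M$ whenever $A\ge A_0$.

**The remaining densities.** Suppose $A\le A_0$. Some $z$ has $g_z\ge1$, and every $x$ has a path to $z$. Iterating $g_x\ge g_y^2/A_0$ along such a path bounds $g$ below. Constants may now also depend on $A_0$.

The maps $\mathcal S_i$ and $\mathcal S_i^*$ are smooth on positive functions, and they vanish together with their first derivatives at $1$. Put $u=\|f-1\|_\infty$ and $v=\|g-1\|_\infty$. Then
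$$|\mathcal S_i^*f|\le Cu^2,\qquad|\mathcal S_ig|\le Cv^2,\qquad\mathcal M\ge c(u^2+v^2).$$
The last bound uses $\alpha>0$ and Pinsker's inequality. Thus $\mathcal N\ge-C\mathcal M$. Taking $\kappa=0$ in the previous step, we conclude that $\kappa_T>-\infty$. In particular, $\Lambda$ is finite.

Now take $\kappa=\Lambda$ in the previous step, and put $\mathcal U=\mathcal S_2-\Lambda\mathcal S_1$. By the definition of $\Lambda$, both $\int\mathcal Ug\,dm$ and $\int\mathcal U^*f\,dm$ are nonnegative. So, when $A\le A_0$,
$$\mathcal N-\Lambda\mathcal M\ge\int\big((f-1)\,\mathcal Ug+(g-1)\,\mathcal U^*f\big)dm\ge-C(uv^2+vu^2)\ge-C\varepsilon_T\mathcal M .$$
Hence $\Lambda-C\varepsilon_T\le\kappa_T\le\Lambda$, and $\kappa_T\to\Lambda$.

**The star.** Let $0$ be the centre and $1,2,3$ the leaves, so that $m$ is uniform. By homogeneity take $h_0=1$. Put $s=\sum_i(h_i-1)$ and $l=\sum_i\log h_i$, with sums over the leaves. Then $4\int\mathcal S_1h\,dm=\sum_i(h_i-1)\log h_i$. By (1) and reversibility,
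$$\int\mathcal S_2h\,dm=\int\Big(\frac{(\mathcal Lh)^2}h+\mathcal Lh\,\mathcal L\log h\Big)dm .$$
Therefore
$$4\int(\mathcal S_2h-\mathcal S_1h)\,dm=\sum_i\frac{(h_i-1)^2}{h_i}+s^2+sl .$$
This is nonnegative, because $s^2+sl\ge-l^2/4\ge-\frac34\sum_i\log^2h_i$ and $\log^2x\le(x-1)^2/x$. So $\Lambda\ge1$.

On the other hand, take $h_1=1$, $h_0=r$ and $h_2=h_3=r^2$. As $r\to\infty$, formula (1) gives
$$\mathcal S_2h(1)=-r^2+O(r\log r),\qquad\mathcal S_1h(1)=r\log r-r+1 .$$
The ratio tends to $-\infty$. ∎
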